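\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Adv}{\mathrm{Adv}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ssum}{\sideset{}{^*}\sum}

\begin{document}

\title[Counting Connected Subgraphs is Optimal]{Counting Connected Subgraphs is Low-Degree Optimal for Detecting Any Planted Subgraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
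A copy of an arbitrary graph $H$ is planted at random in $G(n,p)$. For $p=\Omega(1)$ and $D=O(1)$, Yu, Zadik and Zhang proved that a degree-$D$ polynomial strongly separates this model from $G(n,p)$ exactly when the degree-$D$ advantage diverges, and that a star count then does so.

We show that the criterion holds for every $H$ whenever $D\le(1-\eps)\log n/\log\log n$ and $p^D\ge n^{-O(1)}$, and that an explicit weighted count of connected subgraphs is an optimal test. Both conditions are sharp. At constant degree, one connected subgraph suffices for every $p$. For $p=\Omega(1)$, at the cost of a constant factor in the degree, the criterion extends to all $D=O(\log n)$ unless the maximum degree of $H$ has order $\sqrt{n\log n/(1-p)}$, where it can fail. Finally, for $p=\Omega(1)$, counting only stars loses a factor $e^{O(\sqrt D)}$ in signal strength, and this bound is tight.
\end{abstract}

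\maketitle

\section{Introduction}

Planted clique \cite{Jer} is the best known of many testing problems in which a structure is hidden in a random graph. These problems can be studied together in the following model.

\begin{definition}[Planted subgraph detection task]
Let $p=p_n\in(0,1)$, and let $H=H_n$ be any graph with at most $n$ vertices. We observe a graph $G$ on $[n]$ and must decide which of two laws generated it.
\begin{enumerate}
\item Under $\QQ$, the graph has law $G(n,p)$.
\item Under $\PP$, it is the union of $G(n,p)$ and an independent, uniformly random copy of $H$.
\end{enumerate}
\end{definition}

\subsection*{Low-degree polynomials}
The usual evidence that such a task is hard is a bound on the degree-$D$ advantage $\Adv^{\le D}$ \cite{Hop,KWB}. If the advantage is bounded, no polynomial of degree $D$ strongly separates $\PP$ from $\QQ$. The converse is a different matter \cite[Question 4.1]{KWB}. The advantage ignores the variance under $\PP$, and rare events can make it diverge \cite{DMW}.

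Yu, Zadik and Zhang \cite{YZZ} proved the converse for every $H$ when $p=\Omega(1)$ and $D=O(1)$, with a signed star count as the test. They showed that stars can be suboptimal when $p=o(1)$ or $D=\omega(1)$, and asked what replaces them. This leads to three questions.
\begin{quote}
\emph{(Q1) For which $p$ and $D$ does a diverging advantage give a separating polynomial, whatever $H$ is?}

\emph{(Q2) Which polynomial should be used?}

\emph{(Q3) How much is lost by counting only stars?}
\end{quote}

\subsection*{Main Contributions (Informal)}
\begin{itemize}
\item The converse holds, with no loss in degree or signal, if $D\le(1-\eps)\log n/\log\log n$ and $p^D\ge n^{-O(1)}$. The connected part of the low-degree likelihood ratio is an optimal test (Theorem \ref{thm:main}). Neither condition can be relaxed (Section \ref{sec:tight}).
\item At constant degree and for every $p$, the signed count of one connected graph is optimal (Theorem \ref{thm:const}).
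\item For $p=\Omega(1)$ and $D=O(\log n)$, the converse holds with a test of degree $O(D)$, except in one constant-factor window for the maximum degree of $H$ (Theorem \ref{thm:log}). Inside this window it can fail for tests of every kind.
\item For $p=\Omega(1)$, stars are optimal up to a factor $e^{O(\sqrt D)}$ (Theorem \ref{thm:star}).
\end{itemize}

\subsection*{Further comparison with previous work}
After \cite{YZZ}, the closest work is that of Elimelech and Huleihel \cite{EH}. For fixed edge probabilities they locate the threshold of degree-$O(\log n)$ polynomials for arbitrary $H$ at the level of powers of $n$, and they give bounds in sparse regimes. Our criterion is exact. Bangachev and Bresler \cite{BB} study approximately optimal signed counts of constant size for block models. Narang, Perkins and Wee \cite{NPW} determine the detection threshold for a planted star, which is one of our extremal examples. Hsieh et al.\ \cite{HKK} and Chen and Li \cite{CL} study the opposite direction, namely what a small advantage implies.

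\section{Main Results}

\begin{definition}[Strong separation \cite{BEH}]
A polynomial $f$ in the edge indicators \emph{strongly separates} $\PP$ and $\QQ$ if $\Var_\PP f+\Var_\QQ f=o\big((\EE_\PP f-\EE_\QQ f)^2\big)$.
\end{definition}

\begin{definition}[Advantage]
Write $\|f\|^2=\EE_\QQ f^2$. Then $\Adv^{\le D}=\max_{\deg f\le D}\EE_\PP f/\|f\|$.
\end{definition}

\subsection*{Signed subgraph counts}
For an edge set $S$ of $K_n$, let $\chi_S=\prod_{e\in S}(G_e-p)/\sqrt{p(1-p)}$. These functions are orthonormal under $\QQ$. A \emph{shape} is a graph without isolated vertices, taken up to isomorphism, and $|T|$ is the number of edges of $T$. The \emph{signed count} of a shape $T$ is $f_T=\sum_{S\cong T}\chi_S$. Put
\[
\lambda=\frac{1-p}{p},\qquad c_S=\EE_\PP\chi_S=\lambda^{|S|/2}\,\PP(S\text{ lies in the planted copy}).
\]
Then $(\Adv^{\le D})^2=\sum_{|S|\le D}c_S^2$. Our main test is the weighted count of connected subgraphs
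\[
F_k=\sum_{S\text{ connected},\ 1\le|S|\le k}c_S\,\chi_S .
\]

\subsection{Main Result: Optimality of Connected Counts}

\begin{theorem}\label{thm:main}
Fix $\eps\in(0,1)$ and $C\ge1$, and suppose that
\begin{equation}\label{eq:range}
D\le(1-\eps)\frac{\log n}{\log\log n}\qquad\text{and}\qquad p^D\ge n^{-C}.
\end{equation}
Then for every $H=H_n$ the following are equivalent.
\begin{enumerate}[(i)]
\item $\Adv^{\le D}\to\infty$.
\item Some polynomial of degree at most $D$ strongly separates $\PP$ and $\QQ$.
\item For some $k=k_n\le D$, the polynomial $F_k$ strongly separates $\PP$ and $\QQ$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:const}
Let $D=O(1)$, and let $p$ and $H$ be arbitrary. Then $\Adv^{\le D}\to\infty$ if and only if $f_T$ strongly separates $\PP$ and $\QQ$ for some connected shape $T=T_n$ with $|T|\le D$.
\end{theorem}

\begin{remark}
Every strictly balanced shape $T$ is needed in Theorem \ref{thm:const}, including all trees, cycles and cliques. Indeed, take $H=T$ and let $n^{v(T)}p^{|T|}\to0$ slowly. Then $f_T$ is the only signed count with unbounded advantage. The proof of Theorem \ref{thm:const} also applies verbatim to hypergraphs of fixed uniformity, a setting raised in \cite{YZZ}.
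\end{remark}

\subsection{Logarithmic degree}
Let $\Delta$ be the maximum degree of $H$, and put
\[
\nu=\lambda\Delta^2/n .
\]

\begin{theorem}\label{thm:log}
Let $p=\Omega(1)$ and $D=O(\log n)$. There are $c,C'>0$, depending only on the implied constants, with the following property. Suppose that $\Adv^{\le D}\to\infty$, and that either $D\le c\log n$ or $\nu\notin[c\log n,C'\log n]$. Then a polynomial of degree at most $34D$ strongly separates $\PP$ and $\QQ$. If $\nu<c\log n$, degree $D$ suffices.
\end{theorem}

\subsection{A criterion from the degree profile of $H$}
Let $d_v$ be the degrees of $H$, and let $(x)_t$ denote the falling factorial. We measure the signal available to stars by
\[
\zeta_D=\frac1n\max_{1\le t\le D}\Big(\lambda^{t/2}\sum_v(d_v)_t\Big)^{2/(t+1)} .
\]
For a large $k$-clique and $p=1/2$, this is about $k^2/n$.

\begin{theorem}\label{thm:star}
Let $D\le n^{1/3}$, and let $p$ and $H$ be arbitrary.
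\begin{enumerate}[(a)]
\item If $\zeta_D/D^2\to\infty$, then $f_{K_{1,t}}$ strongly separates $\PP$ and $\QQ$ for some $t\le D$.
\item We have $(\Adv^{\le D})^2\le2\exp\big(\zeta_D\,(e^2/p)^{\sqrt{D/2}}\big)$.
\end{enumerate}
\end{theorem}

For $p=\Omega(1)$ and $D=O(1)$, the two parts together give the main theorem of \cite{YZZ}.

\section{Tightness of the Main Results}\label{sec:tight}

\subsection*{The condition on $D$}
The constant $1$ in \eqref{eq:range} is optimal.

\begin{proposition}\label{prop:D}
Let $n^{-1+\eps}\le p\le1-n^{-1+\eps}$ and $D\ge(1+\eps)\log n/\log\log n$. There is a star $H$ for which $\Adv^{\le D}\to\infty$ but no polynomial of degree at most $D$ strongly separates $\PP$ and $\QQ$.
\end{proposition}

\subsection*{The condition on $p^D$}
If $p\ge(\log n)^{-O(1)}$, the second condition in \eqref{eq:range} follows from the first. For smaller $p$, the constant $C$ cannot be allowed to grow.

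\begin{proposition}\label{prop:p}
Suppose that $p=(\log n)^{-\omega(1)}$ and $\log(1/p)/\log n\to\alpha\in[0,1)$. For every $g=g_n\to\infty$ there are $H$ and $D=o(\log n/\log\log n)$ with $p^D\ge n^{-g}$, for which $\Adv^{\le D}\to\infty$ but no polynomial of degree at most $D$ strongly separates $\PP$ and $\QQ$.
\end{proposition}

\subsection*{The exceptional window}
The exception in Theorem \ref{thm:log} is necessary. The total variation statement below is an easy analogue of the sharper results in \cite{NPW}.

\begin{proposition}\label{prop:window}
Let $n^{-1+\eps}\le p\le1-n^{-1+\eps}$, and let $H$ be a star with $\nu=(1.9+o(1))\log n$. Then $\Adv^{\le D}\to\infty$ for $D=\lfloor0.4\log n\rfloor$, while $d_{\mathrm{TV}}(\PP,\QQ)\to0$.
\end{proposition}

\subsection*{Failure of counting stars}
Stars stop being optimal as soon as $D\to\infty$.

\begin{proposition}\label{prop:clique}
Let $p=1/2$, $D\to\infty$ and $D=O(\log n)$. Let $H$ be a clique on $\lfloor2^{-\sqrt D/4}\sqrt n\rfloor$ vertices. Then $\zeta_D\le2^{-\sqrt D/2}$ and no signed star count strongly separates $\PP$ and $\QQ$, but a polynomial of degree $D$ does.
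\end{proposition}

Together with Theorem \ref{thm:star}(b), this shows that for such $D$ the smallest clique separated at degree $D$ has size $e^{-\Theta(\sqrt D)}\sqrt n$.

\section{Getting Started for Proof Sections}

Throughout, $n$ is large and $L=\log n$. We add isolated vertices so that $V(H)=[n]$. The planted copy is $\sigma H$ for a uniform permutation $\sigma$. Shapes have at most $n^{1/3}$ edges, so that $(n)_{v(T)}\ge n^{v(T)}/2$, where $v(T)$ is the number of vertices. Write
\[
a(T)=\sum_{S\cong T}c_S^2,\qquad A_k=(\Adv^{\le k})^2=\sum_{|T|\le k}a(T),\qquad \Phi_k=\|F_k\|^2=\EE_\PP F_k .
\]
The empty shape has $a=1$, and we set $A_k=1$ for $k<0$. Note that $\EE_\PP f_T=\sqrt{a(T)}\,\|f_T\|$.

\subsection*{Weights of embeddings}
An \emph{embedding} of $T$ is an injective homomorphism into $H$. We give each embedding the weight $\lambda^{|T|/2}n^{-v(T)/2}$, and we let $w(T)$ be the total weight. Since $K_n$ contains $(n)_{v(T)}/|\Aut T|$ copies of $T$,
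\begin{equation}\label{eq:aw}
w(T)^2/|\Aut T|\le a(T)\le2w(T)^2/|\Aut T| .
\end{equation}
We use the notation
\[
\ssum_Tg(T)=\sum_{\text{shapes }T}\frac{g(T)}{|\Aut T|}=\sum_v\frac1{v!}\sum_{T:\,V(T)=[v]}g(T).
\]
If $T$ has $m_U$ components isomorphic to $U$, then $w(T)\le\prod_Uw(U)^{m_U}$. Hence
\begin{equation}\label{eq:comp}
a(T)\le2\prod_U\frac{a(U)^{m_U}}{m_U!},\qquad A_k\le2e^{\Phi_k},\qquad A_k\le\Phi_k+2e^{\Phi_{k-1}} .
\end{equation}

\subsection*{Rooted shapes}
A \emph{rooted shape} is a pair $(T,I)$, where $I$ is an ordered tuple of distinct vertices of $T$. Its automorphisms fix $I$ pointwise. Thus $\ssum_T\sum_I$ is the sum over isomorphism classes of rooted shapes with weights $1/|\Aut(T,I)|$. For $\phi:I\to[n]$, let $w(T;\phi)$ be the weight of the embeddings that extend $\phi$. Put
\[
\pi(T,I)=\sum_\phi w(T;\phi)^2,\qquad B_k=\ssum_{|T|\le k}\ \sum_{u\in V(T)}\pi(T,u).
\]
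So $\pi(T,I)$ weighs the pairs of embeddings that agree on $I$. We have $\pi(T,I)\le\pi(T,u)$ for $u\in I$, and $\pi(T,I)\le w(T)\max_\phi w(T;\phi)\le w(T)^2$.

Let $U$ consist of the edges of $T$ that miss $I$. Let $t$ be the number of vertices outside $I\cup V(U)$, and let $j=|T|-|U|-t$. Each of these $t$ vertices is adjacent to a root, so it has at most $\Delta$ possible images. Therefore
\begin{equation}\label{eq:point}
w(T;\phi)^2\le n^{-|I|}\,w(U)^2\,\nu^t\lambda^j .
\end{equation}

\subsection*{The planted variance}
Call $f=\sum_S\hat f(S)\chi_S$ \emph{invariant} if relabelling the vertices does not change it. The law of such an $f$ under $\PP$ is unchanged if we condition on $\sigma=\mathrm{id}$. Then $\chi_e=\sqrt\lambda$ for $e\in H$, and the other edges keep their null law. Hence
\begin{equation}\label{eq:var}
\Var_\PP f=\sum_{R\ne\emptyset,\ R\cap H=\emptyset}\Big(\sum_{T\subseteq H}\lambda^{|T|/2}\hat f(R\cup T)\Big)^2 .
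\end{equation}
Let $V_r(f)$ be the same expression restricted to $|R|=r$ and $T\ne\emptyset$. Then
\begin{equation}\label{eq:V}
\Var_\PP f\le2\|f\|^2+2\sum_{r\ge1}V_r(f).
\end{equation}
In particular, $F_k$ strongly separates if $\Phi_k\to\infty$ and $\sum_rV_r(F_k)=o(\Phi_k^2)$.

\section{Proof of Main Theorem}

\subsection{Proof Strategy}
We work at the first degree $\ell$ at which the advantage becomes large. By symmetry, the planted variance is bounded by the advantage at lower degrees, multiplied by the number of ways to split a shape as $R\cup T$. This settles bounded $\ell$.

For growing $\ell$ there are up to $\ell^r$ splittings with $|R|=r$, and we must recover this factor. In a connected shape $R$ and $T$ share a vertex, so we may replace $A_{\ell-r}$ by $B_{\ell-r}$. We show that $B_{\ell-r}$ comes almost entirely from embeddings that contain a small set with a very large common neighborhood. Adding common neighbors then multiplies the squared advantage by more than $L$ per edge. Since $A_{\ell-1}$ is small, $B_{\ell-r}$ must decay faster than $L^{-r}$. An exchange argument handles the finitely many remaining values of $r$.

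\subsection{Key Lemmas}
Both statements assume that
\begin{equation}\label{eq:star}
\ell\to\infty,\qquad L^\ell\le n^{1-\eps},\qquad p^\ell\ge n^{-C},\qquad A_{\ell-1}\le L .
\end{equation}

\begin{proposition}\label{prop:key1}
There is $C_0=C_0(\eps,C)$ such that, for all $r\ge1$,
\[
B_{\ell-r}\le n^{-\eps/10}+L^{C_0-(1+\eps/3)r}.
\]
\end{proposition}

\begin{proposition}\label{prop:key2}
If also $A_{\ell-1}=O(1)$, then $V_r(F_\ell)=O(\Phi_\ell)+o(\Phi_\ell^2)$ for every fixed $r$.
\end{proposition}

\subsection{Auxiliary Lemmas}
The next two lemmas are proved in Appendix \ref{app}. A \emph{splitting} of $S$ is a triple $(R,T,I)$, where $S$ is the disjoint union of the edge sets $R$ and $T$, and $I$ is a tuple of distinct vertices of $T$.

\begin{lemma}\label{lem:split}
Let $f$ be invariant. Let $\mathcal R$ be a family of splittings that is closed under relabelling and in which $|I|=\beta\ge0$ is constant. Let $\Psi>0$ be a function of rooted shapes. Suppose that whenever $\hat f(S)\ne0$, the sum of $1/\Psi(T,I)$ over the splittings of $S$ in $\mathcal R$ is at most $1$. Then
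\[
\sum_{R,I}\Big(\sum_{T\subseteq H:\,(R,T,I)\in\mathcal R}\lambda^{|T|/2}|\hat f(R\cup T)|\Big)^2\le2\|f\|^2\ssum_T\sum_I\Psi(T,I)\,\pi(T,I),
\]
where the right side runs over the rooted shapes that occur in $\mathcal R$.
\end{lemma}

We record two consequences for an invariant $f$ of degree at most $k$. First, apply the lemma to \eqref{eq:var} for each value $r$ of $|R|$, with $\beta=0$ and $\Psi=\binom kr$. This gives
\begin{equation}\label{eq:unrooted}
\Var_\PP f\le2\|f\|^2\sum_{r\ge1}\binom kr\sum_{T\in\mathcal T_r}a(T),
\end{equation}
where $\mathcal T_r$ consists of the shapes obtained by deleting $r$ edges from a set in the support of $\hat f$.

Second, suppose that $\hat f$ is supported on connected sets. Then every $T$ contributing to $V_r(f)$ contains one of the at most $2r$ vertices of $R$. Use Cauchy--Schwarz over this vertex, and then the lemma with $\beta=1$ and $\Psi=2r\binom kr$. This gives
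\begin{equation}\label{eq:rooted}
V_r(f)\le8r^2\binom krB_{k-r}\|f\|^2 .
\end{equation}

\begin{lemma}\label{lem:root}
Let $\mathcal F$ be a family of shapes with at most $k$ edges, closed under deleting edges, with $\sum_{T\in\mathcal F}a(T)\le K$. Let $\beta\ge1$, $s\ge0$ and $0<z\le1$. Then
\[
\ssum_{T\in\mathcal F}\sum_I\pi(T,I)\le K\Big(\frac{2k\,z^{-s}e^{z(\nu+2k\lambda)}}{n}\Big)^{\beta/2},
\]
where $I$ runs over the $\beta$-tuples of vertices of degree at most $s$ in $T$.
\end{lemma}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:const}: Putting it all together}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (iii) implies (ii). Also (ii) implies (i), because $|\EE_\PP f-\EE_\QQ f|\le\Adv^{\le D}\sqrt{\Var_\QQ f}$.

Assume (i). We show that $\min_{1\le k\le D}(\Phi_k+\Var_\PP F_k)/\Phi_k^2\to0$. It suffices to prove this along some subsequence of any given subsequence. Let $\ell$ be minimal with $A_\ell\ge\min(A_D,L)$. By a diagonal argument we may assume that $\ell$ is constant or tends to infinity, and that $A_{\ell-j}$ converges in $[1,\infty]$ for every fixed $j$. If $\ell\to\infty$, then \eqref{eq:star} holds. Let $r_0=\lceil3C_0/\eps\rceil$. We will use $\binom\ell r\le L^r$ and $2^\ell=n^{o(1)}$.

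\emph{Case 1: $A_{\ell-j}\to\infty$ for every $j$.} Then $\ell\to\infty$. For $k=\ell-r_0$ we have $\Phi_k\to\infty$ by \eqref{eq:comp}. By \eqref{eq:rooted} and Proposition \ref{prop:key1},
\[
\sum_rV_r(F_k)\le8\Phi_k\Big(\ell^22^\ell n^{-\eps/10}+L^{C_0-r_0}\sum_{r\ge1}r^2L^{-\eps r/3}\Big)=o(\Phi_k).
\]
So $F_k$ strongly separates.

\emph{Case 2: $A_{\ell-j}$ is bounded for some $j$.} After lowering $\ell$ by a constant, we have $A_\ell\to\infty$ and $A_{\ell-1}=O(1)$. Again $\Phi_\ell\to\infty$. If $\ell$ is constant, \eqref{eq:unrooted} gives $\Var_\PP F_\ell=O(\Phi_\ell)$. If $\ell\to\infty$, then \eqref{eq:rooted} and Proposition \ref{prop:key1} give
\[
\sum_{r>r_0}V_r(F_\ell)\le8\Phi_\ell\Big(\ell^22^\ell n^{-\eps/10}+\sum_{r>r_0}r^2L^{C_0-\eps r/3}\Big)=o(\Phi_\ell),
\]
and Proposition \ref{prop:key2} bounds the terms $r\le r_0$ by $o(\Phi_\ell^2)$. So $F_\ell$ strongly separates.
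\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:const}]
Separation implies $A_D\to\infty$ as above. Conversely, suppose that $A_D\to\infty$. Let $g^D$ be the largest value of $a(T)$ over connected shapes with $1\le|T|\le D$. By \eqref{eq:comp}, $g\to\infty$. Among these shapes, choose one with $a(T)\ge g^{|T|}$ and with as few edges as possible. By \eqref{eq:comp}, every shape $U$ with $|U|<|T|$ has $a(U)\le2g^{|U|}\le2a(T)/g$. Now \eqref{eq:unrooted} gives $\Var_\PP f_T=O(1/g)(\EE_\PP f_T)^2$. Also $\Var_\QQ f_T=(\EE_\PP f_T)^2/a(T)$.
\end{proof}

\subsection{Proof of Key Lemmas}
Assume \eqref{eq:star}, and put $\theta=n^{1/\ell}$. Then $\ell=o(L)$ and
\begin{equation}\label{eq:basic}
L\le\theta=n^{o(1)},\qquad\lambda\le1/p\le\theta^C,\qquad w(T)^2\le L|\Aut T|\ \text{ if }|T|<\ell,\qquad\nu\le\theta^3 .
\end{equation}
Only the last bound needs proof. If $\Delta<2\ell$, then $\nu\le1$. Otherwise $(\nu/4)^{\ell-1}/n\le w(K_{1,\ell-1})^2\le L^\ell\le n$, which gives the bound.

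\begin{proof}[Proof of Proposition \ref{prop:key1}]
The components that do not contain the root contribute a factor of at most $A_{\ell-1}\le L$ to $B_{\ell-r}$. So we only sum over connected $T$ with $|T|\le\ell-r$. These have at most $\ell$ vertices. Set
\[
\delta=\eps/20,\qquad h=\lceil5(C+5)/\delta\rceil,\qquad\gamma=L^{1+\eps/2},
\]
and note that $\gamma^\ell\le n^{1-\eps/2}$. For $J\subseteq[n]$ with $1\le|J|\le h$, let $d(J)$ be the number of common neighbors of $J$ in $H$. Put
\[
\mu(J)=\lambda^{|J|/2}d(J)/\sqrt n,\qquad\mu(\emptyset)=\sqrt L .
\]
Call such a $J$ \emph{rich} if $\mu(J)^2>L\gamma^{|J|}$. Call it \emph{critical} if $\mu(J)>\theta^{\delta|J\setminus J_0|}\mu(J_0)$ for every proper subset $J_0$. In both cases $\mu(J)\ge1$, so $d(J)\ge p^{h/2}\sqrt n=n^{1/2-o(1)}$.

\smallskip
\emph{Step 1: embeddings whose image contains a rich set.}
Let $w_{\rm rich}(T)$ be their weight. For $J\subseteq V(T)$, let $w_J(T)$ be the weight of those that map $J$ onto a rich set. Then $w_{\rm rich}(T)^2\le L^{O(1)}\sum_Jw_J(T)^2$.

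Fix $v=v(T)$ and $j=|J|$, and let $i=\lfloor(r-1)/j\rfloor$. Given $T$ on $[v]$, form $T^+$ on $[v+i]$ by joining each new vertex to all of $J$. Then $|T^+|<\ell$. At least half of the common neighbors are available for each new vertex, so
\[
w(T^+)^2\ge(L\gamma^j/4)^i\,w_J(T)^2 .
\]
The labelled graph $T^+$ determines $T$. Also $(v+i)!\le v!\,L^i$ and $ij\ge r-h$. Summing over $T$, $J$, $v$ and $j$ gives
\begin{equation}\label{eq:rich}
\ssum_Tw_{\rm rich}(T)^2\le L^{O(1)}(4/\gamma)^{r-h}A_{\ell-1}\le L^{O(1)-(1+\eps/3)r}.
\end{equation}

\emph{Step 2: a set has few critical extensions.}
Fix $J_0\subseteq[n]$ and $j\ge1$ with $|J_0|+j\le h$. Let $\mathcal Y$ be the set of ordered $j$-tuples $J'$ of distinct vertices outside $J_0$ for which $J_0\cup J'$ is critical. We claim that
\begin{equation}\label{eq:few}
|\mathcal Y|\le n^{j/2-c_1}\qquad\text{for some }c_1=c_1(\eps,C)>0 .
\end{equation}
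If $J_0=\emptyset$, take $t=\lfloor(\ell-1)/j\rfloor$. By \eqref{eq:basic},
\[
\tfrac12|\mathcal Y|\,n^{-j/2}(\sqrt L\,\theta^\delta)^t\le w(K_{j,t})\le O(L^{(t+1)/2}).
\]
This proves the claim, since $\theta^t=n^{1/j-o(1)}$.

Now let $J_0$ and $\mathcal Y$ be nonempty. The common neighborhood $N$ of $J_0$ has size at least $p^{h/2}\sqrt n$. Take $i=\lceil(4+Ch)/\delta\rceil$, $s=ij$ and $t=\lfloor(\ell-1)/s\rfloor$. Give every homomorphism $K_{s,t}\to H$ the weight $\lambda^{st/2}n^{-(s+t)/2}$. By Jensen's inequality, the number of homomorphisms is at least
\[
\sum_{x\in N^t}\#\{J'\in\mathcal Y:\ J'\text{ is completely joined to }x\}^i\ge|N|^t\Big(\sum_{J'\in\mathcal Y}\Big(\frac{d(J_0\cup J')}{|N|}\Big)^t\Big)^i .
\]
Criticality gives $\lambda^{j/2}d(J_0\cup J')/|N|\ge\theta^\delta$. So the total weight is at least
\[
\theta^{-Cht/2}\big(|\mathcal Y|\,n^{-j/2}\theta^{\delta t}\big)^i .
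\]

For an upper bound, each homomorphism is an embedding of one of at most $s^st^t$ quotients $K_{s',t'}$. We have $st-s't'\le(s-s')t+(t-t')s$, and both $p^{-t}$ and $p^{-s}$ are at most $n$. So the weight of the homomorphism is at most its weight as an embedding of the quotient. By \eqref{eq:basic}, the total weight is at most $O(L^{t+(t+1)/2})\le\theta^{2t}$. Comparing the two bounds gives $|\mathcal Y|\,n^{-j/2}\le\theta^{-\delta t/2}$, which proves \eqref{eq:few}.

\smallskip
\emph{Step 3: embeddings whose image contains many critical sets.}
A \emph{sunflower} is a family of sets whose pairwise intersections all equal one set, the kernel. The parts outside the kernel are the petals. Consider the embeddings of $T$ whose image contains a sunflower of $q$ critical sets of equal size, where $q$ is a constant.

There are $L^{O(1)}$ choices for the preimage of the sunflower, and at most $n^h$ for the image of the kernel. By \eqref{eq:few}, the vertices of each petal contribute at most $n^{-c_1}$ to the weight. Embed the other vertices so that each is adjacent to an earlier one. Each such vertex, with its attaching edge, contributes at most $\sqrt\nu$. Each remaining edge contributes $\sqrt\lambda$. The total weight is therefore at most $n^{h+(3+C)/2-c_1q+o(1)}$. We fix $q$ so that this is at most $1/n$.

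By the Erd\H os--Rado lemma \cite{ER}, any family of more than $j!(q-1)^j$ sets of size $j$ contains a sunflower of $q$ sets. So for every other embedding, the critical sets in the image cover at most $h_1=O(1)$ vertices.

\smallskip
\emph{Step 4: the remaining embeddings.}
Fix $u\in V(T)$, $b\in[n]$ and $X\subseteq V(T)$ with $|X|\le h_1$. Consider the embeddings $\phi$ with $\phi(u)=b$ whose image contains no rich set, and in which the critical sets cover exactly $\phi(X)$.

Let $Y$ consist of $u$, the vertices of degree greater than $h$, and one neighbor of each of these. Then $|Y|\le4\ell/h+2$, and $T[Y]$ has no isolated vertices. By \eqref{eq:point} and \eqref{eq:basic},
\[
w(T[Y];u\mapsto b)^2\le n^{-1}L\,|Y|!\,\theta^{(C+3)|Y|}\le n^{-1}\theta^{(C+5)|Y|}\le n^{-1+\delta}.
\]
Order the other vertices so that each has between $1$ and $h$ earlier neighbors. A vertex whose earlier neighbors have image $J$ contributes at most $\mu(J)$ to the weight. Let $J_0\subseteq J$ be a minimal maximizer of $\theta^{-\delta|J_0|}\mu(J_0)$. It is empty or critical. So if the partial embedding extends to one of our embeddings, then $J_0\subseteq\phi(X)$ and $J_0$ is not rich. Hence
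\[
\mu(J)^2\le\theta^{2\delta|J|}L\,\gamma^{|J\cap\phi(X)|}.
\]
Let $e_X(T)$ be the number of edges that meet $X$. Multiplying these bounds, the square of the total weight of our embeddings is at most $n^{-1+3\delta}L^{v(T)}\gamma^{e_X(T)}$.

\smallskip
\emph{Step 5: summation.}
Let $y(T,u)$ be the maximum over $b$ of the weight of the embeddings with $u\mapsto b$ and no rich set. By Steps 3 and 4,
\[
y(T,u)^2\le n^{-1+3\delta+o(1)}L^{v(T)}\sum_{|X|\le h_1}\gamma^{e_X(T)}.
\]
For $v\le\ell$ we have $L^v/v!\le(eL/\ell)^\ell=n^{o(1)}$. Given $X\subseteq[v]$, there are at most $2^{h_1\ell}=n^{o(1)}$ choices for the edges that meet $X$. There are at most $\ell^{2m}/m!\le e^\ell\gamma^m$ choices for $m$ further edges. Therefore
\[
\ssum_T\sum_uy(T,u)^2\le n^{-1+3\delta+o(1)}\gamma^\ell\le n^{-\eps/4}.
\]
Finally, $\pi(T,u)\le2w_{\rm rich}(T)^2+2w(T)y(T,u)$. We sum the first term using \eqref{eq:rich}. By Cauchy--Schwarz, the second sums to at most $2(\ell L)^{1/2}n^{-\eps/8}$. Restoring the factor $L$ for the other components proves the proposition.
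\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key2}]
Sort the terms of $V_r(F_\ell)$ by the nonempty set $V(R)\cap V(T)$. For each $R$ there are $O(1)$ possibilities. By Cauchy--Schwarz, it suffices to bound the left side of Lemma \ref{lem:split} for the following families $\mathcal R$: the tuple $I$ lists $V(R)\cap V(T)$, the pair $(R,I)$ has a fixed isomorphism type, and $|T|\le\ell-r$.

A \emph{piece} of a rooted graph $(S,I)$ is a component of $S-I$, together with the edges joining it to $I$. Pieces are compared by isomorphisms that fix $I$. In our splittings, $R$ consists of at most $r$ pieces of $(S,I)$ and some edges inside $I$. Let $m_\Gamma$ be the number of pieces of $(T,I)$ isomorphic to $\Gamma$. Fix an integer $m>6(3r+C_0)/\eps$. Call a piece $\Gamma$ of $R$ \emph{frequent} if $m_\Gamma\ge2m$. Let $q=q(T,I)\le r$ be the number of frequent pieces of $R$, counted with multiplicity. Call $(T,I)$ \emph{major} if every root has degree greater than $\ell/(2C+6)$ in $T$.

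A set $S$ has $O(L^r)$ splittings in $\mathcal R$. Only $O(1)$ tuples $I$ occur in its major splittings. Given $S$ and $I$, the type of $(T,I)$ is determined, and there are $O(L^q)$ choices for $R$. So Lemma \ref{lem:split} applies with $\Psi=O(L^q)$ on major pairs and $\Psi=O(L^r)$ on the others. We must show that
\[
\ssum_T\sum_I\Psi(T,I)\,\pi(T,I)=O(1)+o(\Phi_\ell).
\]

For a pair that is not major, use $\pi(T,I)\le\pi(T,u)$ with a root $u$ of small degree. Apply Lemma \ref{lem:root} with $\beta=1$, $s=\ell/(2C+6)$ and $z=\theta^{-C-3}$. These pairs contribute at most $n^{-1/4+o(1)}$.

For major pairs we must sum $L^qM(T,\phi)$ over isomorphism classes $(T,I)$ and maps $\phi$, where
\[
M(T,\phi)=w(T;\phi)^2/|\Aut(T,I)| .
\]
Let $\Gamma$ be a piece of $R$ with $v$ vertices outside $I$. Give each injective extension of $\phi$ to $\Gamma$ the weight $\lambda^{|\Gamma|/2}n^{-v/2}$. Let $\rho_\Gamma$ be the square of the total weight, divided by the number of automorphisms of the piece. Adding a copy of $\Gamma$ to $T$ multiplies $M$ by at most $\rho_\Gamma/(m_\Gamma+1)$. If $\rho_\Gamma\ge1$, it also multiplies $M$ by at least $(1-o(1))\rho_\Gamma/(m_\Gamma+1)$. Indeed, $\Gamma-I$ is connected, so the extensions that meet a given set of $O(\ell)$ occupied vertices have weight at most
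\[
O(\ell)\,n^{-1/2}\,\nu^{(v-1)/2}\lambda^{(|\Gamma|-v+1)/2}\le n^{-1/2+o(1)}.
\]

First consider the terms in which some frequent piece has $\rho_\Gamma\le m_\Gamma L^{1+\eps/6}$. Delete $m$ copies of that piece to obtain $T^-$. Then $M(T,\phi)\le(2L^{1+\eps/6})^mM(T^-,\phi)$. No root becomes isolated, and each $(T^-,I)$ arises from $O(1)$ classes $(T,I)$. By Proposition \ref{prop:key1} and the choice of $m$, these terms contribute
\[
O\big(L^{r+(1+\eps/6)m}\big)\,(2\ell)^{2r}B_{\ell-m}=o(1).
\]

In every other term, add the $q$ frequent pieces of $R$ to $T$. The resulting pair $(T^+,I)$ is major, has at most $\ell$ edges, and arises from $O(1)$ classes $(T,I)$. Moreover,
\[
L^qM(T,\phi)=O(L^{-\eps q/6})\,M(T^+,\phi).
\]
A shape has $O(1)$ major tuples, and $\pi(T^+,I)\le w(T^+)^2$. So the terms with $q=0$ contribute $O(A_{\ell-1})=O(1)$, and those with $q\ge1$ contribute $O(L^{-\eps/6}A_\ell)$. By \eqref{eq:comp}, $A_\ell\le\Phi_\ell+O(1)$. This completes the proof.
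\end{proof}

\section{Proof of Logarithmic-Degree Theorem}

In this section $p=\Omega(1)$. Fix $C_2\ge1$ with $\lambda\le C_2$ and $D\le C_2L$, and let $c_2>0$ be small in terms of $C_2$. The first lemma gives a test that depends only on the degrees of $G$. For a planted star, the success of such a test at logarithmic degree is noted in \cite{NPW}.

\begin{lemma}\label{lem:hub}
If $1\le D\le c_2L$ and $\nu\ge Dn^{1/(2D)}$, then a polynomial of degree at most $32D+2$ strongly separates $\PP$ and $\QQ$.
\end{lemma}

\begin{proof}
Put $\tau=n^{1/(2D)}$, which exceeds any given constant when $c_2$ is small, and let $m=16D$. Define a polynomial $P$ by
\[
P''(x)=(4x(1-x))^m,\qquad P(0)=P'(0)=0 .
\]
It is convex and nonnegative, and $P(1)=\frac12\int_0^1P''=\Omega(m^{-1/2})$. On $[-1/5,6/5]$ we have $P''\le1$, and hence $(P')^2\le2P$. Let
\[
h=\frac1{\Delta(1-p)},\qquad X_v=h\sum_{e\ni v}(G_e-p),\qquad f=\sum_vP(X_v).
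\]
Note that $h\le1/(p\nu)$. Under $\PP$ we condition on $\sigma=\mathrm{id}$. Write $X_v=x_v+\xi_v$, where $x_v=d_v/\Delta$ under $\PP$ and $x_v=0$ under $\QQ$. In both cases $\xi_v$ is a sum of independent centered terms bounded by $h$, with total variance at most $1/\nu$. The moment form of Bernstein's inequality \cite[Chapter 2]{BLM} gives
\[
(\EE|\xi_v|^q)^{1/q}=O\big(\sqrt{q/\nu}+qh\big)=O(\tau^{-1/2})\qquad\text{for }q\le100D .
\]
Since $P(x)\le(8|x|)^{m+2}+(8|x|)^{2m+2}$, we get $\|f\|\le2n\tau^{-m/4}=2/n$. Jensen's inequality at a vertex of degree $\Delta$ gives $\EE_\PP f\ge P(1)$.

Let $f^{(e)}$ be the value of $f$ after resampling the edge $e\notin H$. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} states that $\Var_\PP f\le\sum_e\EE(f-f^{(e)})_+^2$. By convexity of $P$, this gives
\[
\Var_\PP f\le2\sum_v\EE\big[P'(X_v)^2W_v\big],\qquad W_v=h^2\sum_{e\ni v,\,e\notin H}\big(G_e(1-p)+(1-G_e)p\big)\le\frac2\nu+h|\xi_v| .
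\]
If $|\xi_v|\le1/5$, then $P'(X_v)^2\le2P(X_v)$. Otherwise $|P'(X_v)|\le(17|\xi_v|)^{2m+1}$. Hence
\[
\Var_\PP f\le O(1/\nu)\,(\EE_\PP f+n\tau^{-m})=O(\sqrt m/\nu)\,(\EE_\PP f)^2 .
\]
This suffices, because $\nu/\sqrt m\ge\sqrt D\,n^{1/(2D)}/4\to\infty$.
\end{proof}

\begin{lemma}\label{lem:smallD}
If $D\le c_2L$, $\nu\le Dn^{1/(2D)}$ and $A_D\to\infty$, then $F_\ell$ strongly separates $\PP$ and $\QQ$ for some $\ell\le D$.
\end{lemma}

\begin{proof}
Let $\ell$ be minimal with $A_\ell\ge\min(A_D,L)$. Then $\Phi_\ell\to\infty$. Lemma \ref{lem:root} with $\beta=1$, $s=D$ and $z=n^{-1/(2D)}$ gives $B_{\ell-1}\le n^{-1/4+o(1)}e^{O(D)}$. For small $c_2$, \eqref{eq:rooted} now gives $\sum_rV_r(F_\ell)=o(\Phi_\ell)$.
\end{proof}

\begin{lemma}\label{lem:smallnu}
If $c>0$ is small in terms of $C_2$, $\nu\le cL$ and $A_D\to\infty$, then a polynomial of degree at most $D$ strongly separates $\PP$ and $\QQ$.
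\end{lemma}

\begin{proof}
Take $z=1/(4+8C_2^2)$, $\eta=1/(10\log(2/z))$ and $s=\lfloor\eta L\rfloor$. Define $A_k'$, $\Phi_k'$ and $F_k'$ as before, using only shapes of maximum degree at most $s$.

We first show that $A_D'\to\infty$. Let $O=H\cap\sigma H$, and let $\Delta_O$ be its maximum degree. Expanding $c_S^2$ with two independent planted copies gives the standard overlap formula
\[
A_D=\EE\sum_{T\subseteq O,\ |T|\le D}\lambda^{|T|}.
\]
The same formula, restricted to maximum degree at most $s$, gives $A_D'$. Fix a constant $M\ge2eD/s$.

Suppose that $\Delta_O\le|O|/M$. A uniform subset of $O$ with $k\le D$ edges has a vertex of degree greater than $s$ with probability at most
\[
\sum_v\Big(\frac{eD\deg_Ov}{s|O|}\Big)^{s+1}\le M2^{-s}=o(1).
\]
Suppose instead that $\Delta_O>|O|/M$, and put $y=e^{3/\eta}$. The subsets with such a vertex contribute at most
\[
n\,\frac{(\lambda\Delta_O)^{s+1}}{(s+1)!}(1+\lambda)^{|O|}\le n\,y^{-s-1}e^{(y+M)\lambda\Delta_O}\le n^{-2}\sum_ve^{(y+M)\lambda\deg_Ov}.
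\]
Given $\sigma^{-1}(v)$, the variable $\deg_Ov$ is hypergeometric, and its $j$th factorial moment is at most $(\Delta^2/(n-1))^j$. Since $\lambda=O(1)$, each summand has mean $e^{O(\nu)}$, which is at most $\sqrt n$ for small $c$. The two cases together give $A_D-A_D'\le o(A_D)+o(1)$.

Let $\ell$ be minimal with $A'_\ell\ge\min(A_D',L)$. As in \eqref{eq:comp}, $\Phi_\ell'\to\infty$. Sort the terms of $\sum_rV_r(F_\ell')$ by a tuple $I$ that lists $V(R)\cap V(T)$, of length $\beta\ge1$. Apply Cauchy--Schwarz over $I$ with weights $(4\ell)^{-\beta}$, which sum to at most $1$ for each $R$. Such a splitting of a connected $S$ is determined by $I$ and by the sides taken by the edges that meet $I$. So Lemma \ref{lem:split} applies with $\Psi=(2\ell\,2^s)^\beta$. By Lemma \ref{lem:root},
\[
\sum_rV_r(F_\ell')\le2\Phi_\ell'L\sum_{\beta\ge1}(8\ell^22^s)^\beta\big(2\ell z^{-s}n^{-3/4}\big)^{\beta/2}=o(\Phi_\ell'),
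\]
because $(2/z)^s\le n^{1/10}$. By \eqref{eq:V}, $F_\ell'$ strongly separates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:log}]
Take $c\le c_2$. Lemma \ref{lem:smallnu} covers $\nu<cL$. Lemmas \ref{lem:hub} and \ref{lem:smallD} cover $D\le c_2L$. In the remaining case, $D>c_2L$ and $\nu>C'L$. For a large enough $C'$, Lemma \ref{lem:hub} then applies with $\lfloor c_2L\rfloor$ in place of $D$.
\end{proof}

\section{Proof of Star Criterion}

\begin{proof}[Proof of Theorem \ref{thm:star}]
Note that $\zeta_D=\max_{1\le t\le D}w(K_{1,t})^{2/(t+1)}$.

(a) Put $g=\zeta_D/D$. For some $t\le D$ we have $a(K_{1,t})\ge\zeta_D^{t+1}/(2\,t!)\ge g^t$. Choose $1\le t\le D$ to maximize $a(K_{1,t})/g^t$. Then $a(K_{1,t-r})\le g^{-r}a(K_{1,t})$ for $1\le r\le t$, where $K_{1,0}$ is the empty shape. For $f=f_{K_{1,t}}$, inequality \eqref{eq:unrooted} gives
\[
\frac{\Var_\PP f}{(\EE_\PP f)^2}\le2\big((1+1/g)^t-1\big)\to0,\qquad\frac{\Var_\QQ f}{(\EE_\PP f)^2}\le\frac1g\to0 .
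\]

(b) As in \cite{YZZ}, we use the fact that every shape has a spanning forest of stars, each with at least one edge. This gives $w(T)^2\le\zeta_D^{v(T)}p^{-|T|}$. A graph on $[v]$ with at most $D$ edges has at most $\min(D,v^2/2)\le v\sqrt{D/2}$ edges.

With $N=\binom v2$, there are at most $e^{2\sqrt{ND}}\le e^{v\sqrt{2D}}$ such graphs. This is clear if $D\ge N$. Otherwise it follows from the bound $z^{-D}(1+z)^N$ with $z=\sqrt{D/N}$. By \eqref{eq:aw},
\[
A_D\le2\sum_{v\ge0}\frac1{v!}\Big(\zeta_D\,(e^2/p)^{\sqrt{D/2}}\Big)^v.\qedhere
\]
\end{proof}

\section{Proof of Tightness}

Our lower bounds use a signed version of the conditional low-degree method of \cite{BEH,CGH}. Let $N_T$ be the number of copies of $T$ in $K_n$.

\begin{lemma}\label{lem:tilt}
Suppose that $H$ has at least $n/2$ isolated vertices, and $d\ge D$ marked pendant edges at a vertex $b$. Let $r=r_n>0$ satisfy $\lambda d^2/n=O(r^2)$. For $S\subseteq H$ with $i$ marked edges, put $u(S)=1-\frac ir\cdot\frac d{d-i+1}$. If
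\begin{equation}\label{eq:tilt}
\sum_{1\le|T|\le D}\frac{\lambda^{|T|}}{N_T}\Big(\sum_{S\subseteq H,\ S\cong T}u(S)\Big)^2=O(1),
\end{equation}
then no polynomial of degree at most $D$ strongly separates $\PP$ and $\QQ$.
\end{lemma}

\begin{proof}
Let $n'$ be the number of isolated vertices. In the planted model, put
\[
Z=\frac{d\sqrt\lambda}{rn'}\sum_{x\text{ isolated}}\chi_{\{\sigma(b),\sigma(x)\}} .
\]
Then $\EE Z=0$ and $\EE Z^2=O(1)$. Given $\sigma$, the mean of $Z\chi_S$ vanishes unless $\sigma^{-1}S$ consists of a subgraph of $H$ and one edge from $b$ to an isolated vertex. In that case it equals $\lambda^{|S|/2}d/(rn')$.

Fix the unmarked part of such a subgraph. There are $\binom di$ ways to add $i$ marked edges. There are $n'\binom d{i-1}$ ways to add $i-1$ marked edges and one edge to an isolated vertex. All the resulting graphs are isomorphic. So the left side of \eqref{eq:tilt} equals $\sum_{1\le|S|\le D}\EE[(1-Z)\chi_S]^2$. For $\deg f\le D$, Cauchy--Schwarz now gives
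\[
|\EE_\PP f-\EE_\QQ f|=\Big|\sum_{S\ne\emptyset}\hat f(S)\,\EE[(1-Z)\chi_S]+\EE[Zf]\Big|=O\big(\sqrt{\Var_\QQ f}+\sqrt{\Var_\PP f}\big).\qedhere
\]
\end{proof}

In the next two proofs $H=K_{1,d}$ and $1\le\nu\le L^2$. The assumption on $p$ then gives $n^{\Omega(1)}\le d\le n^{1-\Omega(1)}$. Hence $a(K_{1,t})=(1+o(1))\nu^t/(n\,t!)$ for $2\le t=O(L)$, with an extra factor $2$ for $t=1$.

\begin{proof}[Proof of Proposition \ref{prop:window}]
We have $a(K_{1,D})=n^{0.4\log(4.75e)-1+o(1)}$, and $0.4\log(4.75e)>1.02$. So $A_D\to\infty$.

For the total variation distance we use a truncated second moment, as in \cite{NPW}. The likelihood ratio is $\frac1n\sum_vY_v$, where $Y_v=(\deg_Gv)_d/((n-1)_d\,p^d)$. Let $Y_v'=Y_v\mathbf 1\{Y_v\le n^{0.96}\}$. Then $\EE_\QQ Y_v'$ is the probability that $Y_v\le n^{0.96}$ when the star is planted at $v$. Under that law, let $\xi$ be the centered degree of $v$. Using $\log x\le x-1$,
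\[
\log Y_v\le\sum_{i<d}\frac{(d-i)(1-p)+\xi}{(n-1-i)p}\le(1+o(1))\Big(\frac\nu2+\frac{d|\xi|}{np}\Big).
\]
The last term has second moment at most $\nu$. So $\EE_\QQ Y_v'\to1$. A nonconstant $\chi_S$ occurs in at most two of the $Y_v'$, so $\frac1n\sum_vY_v'$ has variance at most $2n^{-0.04}$. Hence the likelihood ratio tends to $1$ in $L^1(\QQ)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:D}]
By Proposition \ref{prop:window}, we may assume that $D\le0.4L$. Choose $d$ so that $a(K_{1,D})=(1+o(1))D$. Then $\nu=(1+o(1))Dn^{1/D}/e$, so $2D\le\nu=o(D^2)$. It follows that $a(K_{1,D-j})=O(D2^{-j})$. With $r=D$, the left side of \eqref{eq:tilt} is at most
\[
O(D)\sum_{j\ge0}2^{-j}\big(j/D+O(D/d)\big)^2=o(1).
\]
So Lemma \ref{lem:tilt} applies.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:p}]
Fix a large integer $r$, and let $\kappa=L/\log(1/p)$. For all large $n$ we construct $H$ and $D=O_r(\kappa)$ such that $A_D\ge r/2$, $\lambda d^2/n\le3r$, and the left side of \eqref{eq:tilt} is at most $1$. The proposition follows from Lemma \ref{lem:tilt} by letting $r\to\infty$ slowly. Implied constants below may depend on $r$.

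\emph{Step 1: a building block.}
We construct a graph $\Gamma$ with more than $r$ edges. It has $s\le r+1$ pairwise nonadjacent \emph{hubs}, none of them isolated, and a connected set of inner vertices, each of degree at least $2$. Pieces are defined as in the proof of Proposition \ref{prop:key2}, with the hubs as roots. For a piece $\Pi$ with $v$ inner vertices, put $\psi(\Pi)=\lambda^{|\Pi|}n^{-v}$. We require, for some constant $\eta>0$, that
\begin{equation}\label{eq:block}
\psi(\Pi)\le p^\eta\,\psi(\Gamma)\quad\text{for every piece }\Pi\text{ of a proper subgraph of }\Gamma .
\end{equation}

If $\alpha=0$, take one inner vertex joined to $r+1$ hubs. Then \eqref{eq:block} holds with $\eta=1/2$, and $\psi(\Gamma)=n^{-1+o(1)}$.

If $\alpha>0$, put $\tau=1/\alpha-1$. There are arbitrarily large $k$ whose fractional part $\{k\tau\}$ is at most $\{j\tau\}$ for all $1\le j\le k$. Fix such a $k>\max(r,1/\tau)$. Take a cycle $x_1\cdots x_k$, and join $x_j$ to the first $\lfloor j\tau\rfloor-\lfloor(j-1)\tau\rfloor$ hubs. For a piece $\Pi$, the limit of $\alpha^{-1}\log_n\psi(\Pi)$ is $|\Pi|-(1+\tau)v$. For $\Gamma$ this equals $-\{k\tau\}$. For a proper piece it is at most
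\begin{itemize}
\item $-1-\{k\tau\}$, if the piece contains the whole cycle;
\item $-1+\{i\tau\}-\{j\tau\}$, if its inner part is the arc $x_{i+1}\cdots x_j$;
\item $-1+\{i\tau\}-\{j\tau\}-\{k\tau\}$, if its inner part is the arc $x_{i+1}\cdots x_kx_1\cdots x_j$.
\end{itemize}
All three are less than $-\{k\tau\}$. So \eqref{eq:block} holds, and $\psi(\Gamma)\le n^{o(1)}$.

\emph{Step 2: the planted graph.}
Let $t=\lceil4s\kappa/\eta\rceil+|\Gamma|$ and $D=t|\Gamma|+r$. Let $H$ consist of $m$ copies of $\Gamma$ that share their hubs, and $d=\lceil\sqrt{2rn/\lambda}\rceil=n^{\Omega(1)}$ marked pendant edges at hub $1$. For $0\le i\le r$, let $T_i$ consist of $t$ copies of $\Gamma$ and $i$ pendant edges at hub $1$. Put
\[
a_i=\frac{\lambda^{|T_i|}}{N_{T_i}}\binom mt^2\binom di^2\le a(T_i).
\]
If a piece $\Pi$ has $n_\Pi$ copies in $H$, put $\rho_\Pi=n_\Pi^2|\Aut\Pi|\,\psi(\Pi)$.

The hubs of $T_i$ are recognized by their degrees. So for $m\ge n^{\Omega(1)}$ we have $a_r=(C_r+o(1))\rho_\Gamma^t/(t!\,n^s)$, with a constant $C_r>0$. Choose $m$ so that $a_r=(1+o(1))r$. This means $\rho_\Gamma=\Theta(tn^{s/t})$. The bounds on $\psi(\Gamma)$ show that the required $m$ is $n^{\Omega(1)}$, so rounding it has no effect. By the choice of $t$,
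\[
\rho_\Gamma\le p^{-\eta/2}\qquad\text{and}\qquad t/\rho_\Gamma\le p^{\Omega(1)}.
\]
Applying \eqref{eq:block} to a single hub edge gives $m=o(d)$. So $H$ has $o(n)$ non-isolated vertices. The single edge at hub $1$ has $\rho=2r+o(1)$. Every piece other than this edge and $\Gamma$ has $\rho_\Pi=O(p^{\eta/2})$; we call these pieces \emph{minor}.

\emph{Step 3: principal subgraphs.}
Call $S\subseteq H$ \emph{principal} if its pieces are $t$ copies of $\Gamma$ and $i\le r$ single edges at hub $1$. For each $i$ there are $(1+o(1))\binom mt\binom di$ of these. They all have $u(S)=O(1)$, and almost all have $u(S)=1-i/r+o(1)$.

For $i\ge2$ we have $a_i/a_{i-1}=(1+o(1))2r/i\ge3/2$. Also $a_0\le a_1$, because $N_{T_1}\le snN_{T_0}$. So the left side of \eqref{eq:tilt}, restricted to principal subgraphs, is
\[
\sum_{i\le r}a_i(1-i/r)^2+o(1)\le\frac2r\sum_{j\ge0}j^2(2/3)^{j}+o(1).
\]
This is less than $1/4$ for large $r$.

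\emph{Step 4: other subgraphs.}
We have $|u(S)|=O(D)$. The \emph{type} of $S$ is the list $(m_\Pi)$ of the multiplicities of its pieces. A shape occurs with at most $(2D+1)^s$ types, since a type is determined by which vertices are sent to the hubs. At most $\prod_\Pi n_\Pi^{m_\Pi}/m_\Pi!$ subgraphs of $H$ have a given type. Their shape has at most $(2D)^s\prod_\Pi m_\Pi!\,|\Aut\Pi|^{m_\Pi}$ automorphisms. By Cauchy--Schwarz, the left side of \eqref{eq:tilt}, restricted to non-principal subgraphs, is at most
\[
D^{O(1)}\sum_{\text{non-principal types}}n^{-\#\text{hubs used}}\prod_\Pi\frac{\rho_\Pi^{m_\Pi}}{m_\Pi!}.
\]
Here $m_\Gamma\le t$, because $|\Gamma|>r$. There are three cases.
\begin{itemize}
\item Nonempty types with $m_\Gamma=0$ use a hub or a minor piece. They sum to $O(1/n+p^{\eta/2})$.
\item Types with $0<m_\Gamma<t$ use all the hubs. They sum to $O(t/\rho_\Gamma)$.
\item Non-principal types with $m_\Gamma=t$ contain a minor piece. They sum to $O(p^{\eta/2})$.
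\end{itemize}
The total is $D^{O(1)}p^{\Omega(1)}=o(1)$, since $p=L^{-\omega(1)}$. Combining this with Step 3 through $(x+y)^2\le2x^2+2y^2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:clique}]
Let $k$ be the size of the clique. Then $\zeta_D\le k^2/n$, and $a(K_{1,t})\le(k^2/n)^{t+1}\le1$ for every $t$. So no star count separates. Let $v=\lfloor\sqrt{2D}\rfloor$. Every graph on $[v]$ has at most $D$ edges, and almost all have no isolated vertex. Hence
\[
A_D\ge(1-o(1))\,2^{\binom v2}\frac{(k^2/n)^v}{v!}=2^{(1-1/\sqrt2-o(1))D}\to\infty .
\]
Since $\nu\le1$, Theorem \ref{thm:log} gives a separating polynomial of degree $D$.
\end{proof}

\section{Conclusion and Future Directions}

In the range \eqref{eq:range}, one explicit number decides whether degree-$D$ polynomials can strongly separate the planted model from $G(n,p)$, and a count of connected subgraphs is an optimal test. Several questions remain open.
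\begin{enumerate}
\item When $D$ and $\nu$ both have order $\log n$, the advantage is not the right criterion. We do not know an explicit replacement.
\item Our counterexamples assume that $np$ and $n(1-p)$ grow polynomially. Outside this regime Theorem \ref{thm:main} holds as stated, but its range may not be optimal.
\item Evaluating $F_k$ directly takes time $n^{O(k)}$. We do not know for which $H$ the same power can be reached in polynomial time.
\end{enumerate}

\appendix

\section{Proof of Auxiliary Lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:split}]
Put
\[
g(T,I)=\Big(\sum_{R:\,(R,T,I)\in\mathcal R}\hat f(R\cup T)^2\Big)^{1/2}.
\]
By invariance, $g$ depends only on the isomorphism class $\tau$ of $(T,I)$. Fix a tuple $I$ in $[n]$, and let $w(\tau;I)$ be the weight of the embeddings of $\tau$ that send its roots to $I$. By Minkowski's inequality, the sum over $R$ in the lemma is at most
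\begin{align*}
\Big(\sum_{T\subseteq H}\lambda^{|T|/2}g(T,I)\Big)^2
&=\Big(\sum_\tau\frac{w(\tau;I)\,n^{v(\tau)/2}g(\tau)}{|\Aut\tau|}\Big)^2\\
&\le\sum_\tau\frac{\Psi(\tau)\,w(\tau;I)^2}{|\Aut\tau|}\ \sum_\tau\frac{n^{v(\tau)}g(\tau)^2}{\Psi(\tau)\,|\Aut\tau|}.
\end{align*}
There are $(n)_{v(\tau)}/|\Aut\tau|$ rooted edge sets of class $\tau$ in $K_n$. So the last factor is at most
\[
2\sum_{(R,T,I')\in\mathcal R}\frac{\hat f(R\cup T)^2}{\Psi(T,I')}\le2\|f\|^2 .
\]
Summing over $I$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:root}]
Let $y(T,I)=\max_\phi w(T;\phi)$. In \eqref{eq:point} we have $t+j\le\beta s$, so
\[
y(T,I)^2\le n^{-\beta}z^{-\beta s}\,w(U)^2(z\nu)^t(z\lambda)^j .
\]
To sum over rooted shapes, label the non-root vertices by $[v]$ and divide by $v!$. Assign each vertex outside $I\cup V(U)$ to its first neighbor in $I$. Then $T$ is specified by three choices:
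\begin{itemize}
\item a partition of $[v]$ into $V(U)$ and $\beta$ classes of sizes $t_1,\dots,t_\beta$, in $v!/(v(U)!\prod_it_i!)$ ways;
\item the graph $U\in\mathcal F$ on the first part;
\item the $j$ remaining edges, among the at most $2k\beta$ pairs that meet $I$.
\end{itemize}
Hence
\[
\ssum_{T\in\mathcal F}\sum_Iy(T,I)^2\le n^{-\beta}z^{-\beta s}K\,e^{\beta z\nu}(1+z\lambda)^{2k\beta}.
\]
Also $\ssum_{T\in\mathcal F}\sum_Iw(T)^2\le(2k)^\beta K$. Since $\pi(T,I)\le w(T)y(T,I)$, the lemma follows by Cauchy--Schwarz.
\end{proof}

\end{document}
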